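\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The critical Shubin index for the Boltzmann equation]
{The critical Shubin index for the homogeneous Boltzmann equation and
Gelfand-Shilov smoothing without radial symmetry}
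\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homogeneous non-cutoff Boltzmann equation with Maxwellian
molecules and angular singularity of order $s$, for fluctuations in the
Shubin space $Q^{-\tau}$. Li and Xu proved global existence and
Gelfand-Shilov smoothing for small radial data when $\tau<\frac32+2s$.
We remove the symmetry and determine the exact range: for data with
$a\ge0$ angular derivatives, the result holds if and only if
$\tau<1+2s+\min(a,\frac12)$. In this range the solution is unique and
decays at the rate of the spectral gap. Outside it, there are arbitrarily
small Schwartz data, with positive density, which have no tempered solution
on any time interval. We also obtain global existence and smoothing for
small measures, for every $s$, and for small randomized data in $Q^{-\tau}$
when $\tau<3+2s$.
\end{abstract}

\maketitle
\tableofcontents

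\section{Introduction}\label{S1}

This paper concerns the Cauchy problem
\begin{equation}\label{boltz}
\partial_tf=Q(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
for a density $f(t,v)$, $v\in\R^3$. The collision operator is that of
Maxwellian molecules,
\[
Q(g,f)(v)=\int_{\R^3}\int_{\Sp}b\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big)
\big(g(v_*')f(v')-g(v_*)f(v)\big)\,d\sigma\,dv_*,
\]
with $v'=\frac12(v+v_*+|v-v_*|\sigma)$ and $v_*'=v+v_*-v'$. The kernel
$b\ge0$ is supported in $[0,1]$. We assume that, for some $0<s<1$, the
function $\beta(\theta)=2\pi b(\cos2\theta)\sin2\theta$ satisfies
\begin{equation}\label{beta}
\beta(\theta)\lesssim\theta^{-1-2s}\ \text{ on }(0,\tfrac\pi4],\qquad
\beta(\theta)\gtrsim\theta^{-1-2s}\ \text{ near }0,
\end{equation}
and we write $d\nu=2\beta(\theta)\,d\theta$ on $(0,\frac\pi4]$.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. The substitution $f=\mu+\sqrt\mu\,g$
turns \eqref{boltz} into
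\begin{equation}\label{eq}
\partial_tg+\cL g=\bG(g,g),\qquad g|_{t=0}=g^0,
\end{equation}
where $\bG(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$ and
$\cL g=-\bG(\sqrt\mu,g)-\bG(g,\sqrt\mu)$. The kernel $\cN$ of $\cL$ is
spanned by $\sqrt\mu$, $v_j\sqrt\mu$ and $|v|^2\sqrt\mu$.

Regularity is measured with the harmonic oscillator
$\cH=-\Delta+\frac{|v|^2}4$. The Gelfand-Shilov space $S^{1/2s}_{1/2s}$
consists of the $g$ such that $e^{c\cH^s}g\in L^2$ for some $c>0$. For
$\tau\in\R$ and $a\ge0$, let $Q^{-\tau,a}$ be the space of tempered
distributions with finite norm
\[
\|g\|_{Q^{-\tau,a}}=\big\|(\cH+1)^{-\tau/2}(1-\Delta_{\Sp})^{a/2}g\big\|_{L^2}.
\]
The Shubin space is $Q^{-\tau}=Q^{-\tau,0}$. On radial distributions the
norm does not depend on $a$.

For small data in $L^2\cap\cN^\perp$, problem \eqref{eq} has a global
solution which lies in $S^{1/2s}_{1/2s}$ for $t>0$. This is due to Lerner,
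Morimoto, Pravda-Starov and Xu \cite{LMPX} in the radial case, and to
Glangetas, Li and Xu \cite{GLX} in general. Li and Xu \cite{LX} reached the
same conclusion for small \emph{radial} data in $Q^{-\frac32-\alpha}$,
$0<\alpha<2s$, with decay $e^{-\lambda t/4}$, where $\lambda$ is the
spectral gap of $\cL$. Two questions remain: is the symmetry needed, and is
the range of indices optimal? We answer both.

Let $E_N$ be the eigenspace of $\cH$ for the eigenvalue $N+\frac32$, and let
$g_N$ be the component of $g$ in $E_N$. Put
\[
\Lambda_N=\int(1-\cos^N\theta-\sin^N\theta)\,d\nu\quad(N\ge4),\qquad
\Lambda_N=\Lambda_4=\lambda\quad(N<4).
\]
Let $\mathcal D$ act on $E_N$ as multiplication by $\Lambda_N$. Then
$\mathcal D\approx\cH^s$, and $\mathcal D=\cL$ on the radial elements of
$\cN^\perp$. The critical index is
\[
\tau_a=1+2s+\min(a,\tfrac12).
\]
Weak solutions are understood in the sense of Definition \ref{weak}.

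\begin{theorem}\label{T1}
Let $a\ge0$, $\tau<\tau_a$ and $0<\delta<1$. There is $\eps_0>0$ such that,
for every $g^0\in Q^{-\tau,a}\cap\cN^\perp$ of norm at most $\eps_0$,
problem \eqref{eq} has a unique global weak solution. It belongs to
$C([0,\infty);Q^{-\tau,a})$ and satisfies
\begin{equation}\label{main}
\|e^{\delta t\mathcal D}g(t)\|_{Q^{-\tau,a}}
\le2e^{-(1-\delta)\lambda t}\|g^0\|_{Q^{-\tau,a}},\qquad t\ge0.
\end{equation}
In particular
$\|g(t)\|_{Q^{-\tau,a}}\le2e^{-\lambda t}\|g^0\|_{Q^{-\tau,a}}$, and
$g(t)\in S^{1/2s}_{1/2s}$ for $t>0$. The difference of two such solutions
also satisfies \eqref{main}.
\end{theorem}

\begin{theorem}\label{T2}
Let $a\ge0$ and $\tau\ge\tau_a$. There are data
$g^0\in\mathscr S(\R^3)\cap\cN^\perp$, of arbitrarily small norm in
$Q^{-\tau,a}$ and with $\mu+\sqrt\mu\,g^0\ge\mu/2$, for which \eqref{eq} has
no weak solution on any interval $[0,T)$. If $a\ge\frac12$, they can be
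chosen radial.
\end{theorem}

\begin{remark}
Theorem \ref{T1} with $a=\frac12$ and $\delta=\frac34$ contains the theorem
of \cite{LX}. Thus radial symmetry can be replaced by half an angular
derivative, and by no fewer. Without angular regularity the exact range is
$\tau<1+2s$. The restriction $\alpha<2s$ of \cite{LX} is necessary, and
smallness cannot be dropped even for Schwartz data. The rate $\lambda$ and
the index $\frac1{2s}$ are optimal, and \eqref{main} is false for
$\delta>1$; see Remark \ref{opt}, which also gives a substitute for Theorem
\ref{T1} at $\tau=\tau_a$.
\end{remark}

Many data beyond the critical index still give global solutions. For
$z\in\mathbb C^3$, with $z\cdot w=\sum z_jw_j$, let
\[
\cB g(z)=\big\langle g,\sqrt\mu\,e^{z\cdot v-z\cdot z/2}\big\rangle
\]
be the Bargmann transform \cite{Ba}, and set
\[
\|g\|_Z=\sum_{j\ge1}j^{-1-2s}Z_j(g),\qquad
Z_j(g)=\sup_{j-1\le|z|\le j}e^{-|z|^2/2}|\cB g(z)|.
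\]
For a real $g\in\cN^\perp$, put $g^\sharp=\sum_{N\ge2}O_Ng_N$, where the
$O_N$ are independent Haar distributed orthogonal maps of the real spaces
$E_N\cap\cN^\perp$. This randomization, of the type used in \cite{BL},
preserves every norm $\|\cdot\|_{Q^{-\tau}}$.

\begin{theorem}\label{T3}
There are $\eps_0,c,C>0$ such that, if $g^0\in\mathscr S'\cap\cN^\perp$ and
$\|g^0\|_Z\le\eps_0$, then \eqref{eq} has a unique global weak solution, and
\begin{equation}\label{mainZ}
\|g_N(t)\|_{L^2}\le C\|g^0\|_Z\,N^4e^{-\lambda t-c\min(t,1)N^s}.
\end{equation}
In particular $g(t)\in S^{1/2s}_{1/2s}$ for $t>0$. Moreover:
\begin{enumerate}
\item[(i)] $\|g\|_Z\lesssim\sup_x|g|(B(x,1))$ for every signed measure $g$;
\item[(ii)] if $\tau<3+2s$, then
$\mathbb E\|g^\sharp\|_Z\lesssim\|g\|_{Q^{-\tau}}$. Hence the conclusion
holds for the datum $g^\sharp$ with probability at least
$1-C_\tau\|g\|_{Q^{-\tau}}$.
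\end{enumerate}
\end{theorem}

We do not claim that the index $3+2s$ in (ii) is optimal.

For probability measures $f_0$, problem \eqref{boltz} was solved by Tanaka
\cite{Ta} when the energy is finite, and by Cannone and Karch \cite{CK} for
a class of data of infinite energy. Sobolev and Gevrey smoothing of $f$ are
proved in \cite{MWY} and \cite{BHRV}. These results need $f_0\ge0$, and they
do not control $\mu^{-1/2}f$. Shubin data for the Landau equation are
treated in \cite{LX2}.

We rely on Bobylev's Fourier formula \cite{Bo} and on the triangular
structure exploited in \cite{LMPX,GLX,LX}; its Bargmann form is described
by Karlin \cite{Ka}. The fact that Gaussian tails can become heavier in
time also goes back to Bobylev. The main new tool is Proposition \ref{key}.
It combines a restriction estimate on great circles, analogous to those of
\cite{BGT}, with a formula for the norm as an integral over complex
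rotations, in the spirit of \cite{Ha}.

Section \ref{S2} constructs the formal solution and the data of Theorem
\ref{T2}. Section \ref{S3} contains the bilinear estimates. In Section
\ref{S4} we bound the formal solution from above and from below, and in
Section \ref{S5} we deduce the theorems. The Appendix proves the facts about
spherical harmonics that we use.

\section{Preliminary}\label{S2}

From now on, spheres, circles and $SO(3)$ carry their invariant probability
measures. We write $\cR F(\omega)$ for the mean of $F$ on the great circle
$\omega^\perp$. The space of spherical harmonics of degree $l$ is $\cY_l$,
and $P_l$ is the Legendre polynomial.

\smallskip\noindent{\bf Diagonalization of the linear operators.}
The transform $\cB$ commutes with $O(3)$ and sends the normalized Hermite
functions to the monomials $z^\alpha/\sqrt{\alpha!}$. It identifies $E_N$
with the space $\cP_N$ of homogeneous polynomials of degree $N$, with
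reproducing kernel $(z\cdot\bar w)^N/N!$. For $g\in E_N$ we have
\begin{equation}\label{sup}
N!\max_{|z|=1}|\cB g|^2\le\|g\|_{L^2}^2
=\pi^{-3}\int_{\mathbb C^3}|\cB g|^2e^{-|z|^2}dz
\le(N+2)!\max_{|z|=1}|\cB g|^2 .
\end{equation}
By restriction to $\Sp$, we regard $\cP_N$ as the sum of the $\cY_l$ with
$l\le N$ and $N-l$ even. Then $\cP_N\subset\cP_{N+2}$, and this inclusion
preserves the values on the quadric $\{z\cdot z=1\}$. We define a norm on
$\cP_N$ by
\begin{equation}\label{norm}
\|g\|^2_{L^2}=(N+1)!\,|\cB g|_N^2 .
\end{equation}

For $\eta\ge0$, let $\rho=\cosh2\eta$ and
\[
A_\eta=\begin{pmatrix}\cosh\eta&-i\sinh\eta&0\\
i\sinh\eta&\cosh\eta&0\\0&0&1\end{pmatrix},\qquad
J_F(\eta)=\int_{SO(3)}\int_{\Sp}|F(RA_\eta\omega)|^2\,d\omega\,dR .
\]
Then $A_\eta^TA_\eta=I$, $\det A_\eta=1$, and
\begin{equation}\label{A}
|A_\eta\omega|^2=\rho-(\rho-1)\omega_3^2\in[1,\rho],\qquad\omega\in\Sp .
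\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{harm}
Let $N\ge1$ and $F=\sum F_l\in\cP_N$, with $F_l\in\cY_l$.
\begin{enumerate}
\item[(i)] $|F|_N^2=\sum_lW_N(l)\|F_l\|^2_{L^2(\Sp)}$, where
$1\le W_{N+2}(l)\le W_N(l)$, and $W_N(l)\le2$ if $l(l+1)\le N$.
\item[(ii)] On $\{z\cdot z=1\}$, the integral $\int_{SO(3)}|F(Rz)|^2dR$ is a
nondecreasing function of $|z|$.
\item[(iii)] With a constant $c_N\approx N^{3/2}$,
\[
|F|_N^2=c_N\int_0^\infty J_F(\eta)\,\rho^{-N-7/2}\sinh\eta\,\sinh2\eta\,d\eta .
\]
\end{enumerate}
\end{lemma}

For $N\ge1$, the operator $\cL$ acts on $\cY_l\subset\cP_N$ as
multiplication by
\[
\lambda_{N,l}=\int\big(1-\cos^N\theta\,P_l(\cos\theta)
-\sin^N\theta\,P_l(\sin\theta)\big)d\nu ;
\]
see \cite[Section 2]{GLX}, or \eqref{bob} below. We have
$\lambda_{N,l}\ge\Lambda_N$ for $N\ge4$, while
$\lambda_{2,2}=\frac32\lambda$, $\lambda_{3,1}=\lambda$ and
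$\lambda_{3,3}=\frac94\lambda$. Hence
\begin{equation}\label{gap}
\cL\ge\Lambda_N\quad\text{on }E_N\cap\cN^\perp .
\end{equation}
For $N\ge4$, the sequence $\Lambda_N$ is strictly increasing, and
$\Lambda_N\approx N^s$ by \eqref{beta}. It is also subadditive. By
monotonicity it suffices to check this for $k,m\ge4$, and then
\[
\Lambda_k+\Lambda_m-\Lambda_{k+m}
\ge\int\big((1-\cos^4\theta)^2-2\sin^4\theta\big)d\nu\ge0,
\]
because $\cos^2\theta\ge\frac12$.

\smallskip\noindent{\bf Triangular effect of the nonlinear operator.}
For orthogonal unit vectors $\omega,e$, put
$\omega^-=\sin\theta\,\omega-\cos\theta\,e$ and
$\omega^+=\cos\theta\,\omega+\sin\theta\,e$. Define
\[
S_\theta(F,G)(\omega)=\int_{\omega^\perp}F(\omega^-)G(\omega^+)\,de .
\]
Note that $S_\theta(F,G)=S_{\pi/2-\theta}(G,F)$. Since $S_\theta$ commutes
with $O(3)$, the Clebsch-Gordan rule and parity give
$S_\theta(\cY_l,\cY_{l'})\subset\cP_{l+l'}$. For $F\in\cP_k$, $G\in\cP_m$
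and $R\in SO(3)$ we also have
\begin{equation}\label{comm}
S_\theta(F,G)\circ RA_\eta=S_\theta(F\circ RA_\eta,G\circ RA_\eta).
\end{equation}
Indeed both sides are entire in $\eta$, and $A_\eta$ is a real rotation when
$\eta$ is imaginary.

Bobylev's formula states that, with $\xi^\pm=\frac12(\xi\pm|\xi|\sigma)$,
\[
\widehat{Q(f,g)}(\xi)=\int b\Big(\frac{\xi}{|\xi|}\cdot\sigma\Big)
\big(\hat f(\xi^-)\hat g(\xi^+)-\hat f(0)\hat g(\xi)\big)d\sigma ,
\]
where $d\sigma$ is the surface measure. We have
$\widehat{\sqrt\mu g}(\xi)=e^{-|\xi|^2/2}\cB g(-i\xi)$. Take
$\xi=|\xi|\omega$ and $\sigma=\cos2\theta\,\omega+\sin2\theta\,e$. For
$f\in E_k$ and $g\in E_m$ with transforms $F$ and $G$, we find that
$\bG(f,g)\in E_{k+m}$ and that, on $\Sp$,
\begin{equation}\label{bob}
\cB\bG(f,g)=\int\big(\sin^k\theta\cos^m\theta\,S_\theta(F,G)
-\mathbf 1_{k=0}\,FG\big)d\nu .
\end{equation}

\smallskip\noindent{\bf The formal solution.}
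For $g^0\in\mathscr S'\cap\cN^\perp$, consider the system
\begin{equation}\label{ode}
\partial_tg_N+\cL g_N=\sum_{\substack{k+m=N\\k,m\ge2}}\bG(g_k,g_m),\qquad
g_N(0)=g^0_N,\qquad N\ge2 .
\end{equation}
It is triangular, so it has a unique global solution, which we call the
formal solution. All sums over $k+m=N$ below are restricted to $k,m\ge2$.

\smallskip\noindent{\bf Example.}
Let $d\in\{2,3\}$, $X=\frac12(v_1^2+\dots+v_d^2)$ and
$x=\frac12(z_1^2+\dots+z_d^2)$. For $0\le q\le1$ put
\[
h_q=(1+q)^{-d/2}e^{qX/(1+q)},\qquad
\psi^d_q=\sqrt\mu\,\big(\partial_qh_q-\partial_qh_q|_{q=0}\big).
\]
The Gaussian $\mu h_q$ has variance $1+q$ in the first $d$ variables.
Therefore $\cB(\sqrt\mu h_q)=e^{qx}$ and
\[
\cB\psi^d_q=\sum_{n\ge2}nq^{n-1}\frac{x^n}{n!}.
\]
Since $\partial_qh_q=\big(\frac X{(1+q)^2}-\frac d{2(1+q)}\big)h_q$, the
function $\psi_q^d$ is positive for large $X$, uniformly in
$q\in[\frac12,1]$. For these $q$ we thus have
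$-C\sqrt\mu\le\psi^d_q\le C(1+|v|^2)$.

For $\eps>0$ and $\frac12\le q_*<1$, define
\begin{equation}\label{ex}
g^0=\eps\int_{1/2}^{q_*}\frac{\psi^d_q\,dq}{(1-q)^s|\log(1-q)|}
+\eps\int_{1/2}^1\psi^3_q\,e^{-\log^2(1-q)}dq .
\end{equation}
Then $g^0\in\cN^\perp$, and $\mu+\sqrt\mu g^0\ge\mu/2$ for small $\eps$,
uniformly in $q_*$. The only nonzero components are the $g^0_{2n}$, $n\ge2$,
and
\begin{equation}\label{exU}
2^nn!\,\cB g^0_{2n}(\omega)
=\eps\big(\alpha_n(q_*)(\omega_1^2+\dots+\omega_d^2)^n+\zeta_n\big),
\qquad\omega\in\Sp,
\end{equation}
where
\[
\alpha_n(q_*)=\int_{1/2}^{q_*}\frac{nq^{n-1}\,dq}{(1-q)^s|\log(1-q)|},\qquad
\zeta_n=\int_{1/2}^1nq^{n-1}e^{-\log^2(1-q)}dq .
\]
Both sequences decrease faster than any power of $n$, so
$g^0\in\mathscr S$. Moreover
\begin{equation}\label{exc}
\zeta_n\gtrsim e^{-\log^2(2n)},\qquad
\alpha_n(q_*)\uparrow\alpha_n(1)\approx\frac{n^s}{\log n}
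\quad\text{as }q_*\uparrow1 .
\end{equation}
For the lower bounds, integrate over $\frac1{2n}\le1-q\le\frac1n$. For the
upper bound, split the integral at $1-q=n^{-1/2}$.

Let $e_n\in E_{2n}$ have transform $x^n/n!$. If $d=3$, then $e_n$ is radial
and $\|e_n\|_{L^2}^2=(2n+1)!/(2^nn!)^2\approx n^{1/2}$. If $d=2$, then $x$
is the product of the unitary coordinates $(z_1\pm iz_2)/\sqrt2$, so
$\|e_n\|_{L^2}=1$. In that case $u=\cB e_n$ does not depend on $z_3$. With
the $L^2$ norm transported by $\cB$, this gives
\[
(-\Delta_{\Sp}e_n,e_n)=\sum_{i<j}\|(z_i\partial_j-z_j\partial_i)u\|^2
=\|\partial_1u\|^2+\|\partial_2u\|^2=2n .
\]
By interpolation, $\|(1-\Delta_{\Sp})^{a/2}e_n\|_{L^2}^2\le(1+2n)^a$ for
$a\le1$. We choose $d=2$ if $a<\frac12$ and $d=3$ if $a\ge\frac12$. In both
cases, uniformly in $q_*$,
\begin{equation}\label{exnorm}
\|g^0\|^2_{Q^{-\tau_a,a}}\lesssim\eps^2\sum_{n\ge2}\frac1{n\log^2n}
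\lesssim\eps^2 .
\end{equation}

\section{The bilinear estimates for the Boltzmann operator}\label{S3}

In this section $N=k+m$. For $k,m\ge2$ set
\[
I_{k,m}=\int\sin^k\theta\cos^m\theta\,d\nu,\qquad
\mu_{k,m}=\Big(\frac{(N+1)!}{(k+1)!\,(m+1)!}\Big)^{1/2}I_{k,m}.
\]
For even indices these are the coefficients of the radial problem, and the
next lemma is a variant of the estimate in \cite[Lemma 3.1]{LX}.

\begin{lemma}\label{mu}
For every $p\ge0$, we have $\mu_{k,m}\le C_pN^sk^{-5/4-s}(m/N)^p$.
\end{lemma}

\begin{proof}
By \eqref{beta},
$I_{k,m}\lesssim\Gamma(\frac k2-s)\Gamma(\frac m2+1)/\Gamma(\frac N2+1-s)$.
Since
\begin{equation}\label{dup}
\sqrt{(n+1)!}\approx2^{n/2}n^{1/4}\Gamma(\tfrac n2+1),
\end{equation}
we get $\mu_{k,m}\lesssim(N/m)^{1/4}N^sk^{-5/4-s}$. This settles the case
$m\ge N/4$.

If $m<N/4$, then $k-2\ge m$, so
$\sin^{k-2}\theta\cos^m\theta\le2^{1-N/2}$ on $[0,\frac\pi4]$. Hence
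$\mu_{k,m}^2\lesssim2^{-N}\binom Nm\le e^{-N/8}$ by Hoeffding's inequality.
\end{proof}

\begin{lemma}\label{trace}
For $k\ge1$, $F\in\cP_k$, $R\in SO(3)$, $\eta\ge0$ and $\omega\in\Sp$,
\[
\cR\big(|F\circ RA_\eta|^2\big)(\omega)
\le C\,\frac{k^{1/2}\rho^k}{(1-\omega_3^2)^{1/2}}\,|F|_k^2 .
\]
\end{lemma}

\begin{proof}
We may take $R=I$. Write $A=A_\eta$, and let
$T:(\cP_k,|\cdot|_k)\to L^2(\omega^\perp)$ be the map $F\mapsto F\circ A$.
The operator $TT^*$ has kernel $(k+1)(Ax\cdot\overline{Ay})^k$. Fix
$x\in\omega^\perp$.

If $\rho\le2$, we use Lagrange's identity, the relation
$Ax\wedge Ay=A(x\wedge y)$ and \eqref{A}:
\[
|Ax\cdot\overline{Ay}|^2=|Ax|^2|Ay|^2-|A(x\wedge y)|^2
\le\rho^2\big(1-\tfrac14|x\wedge y|^2\big).
\]
If $\rho>2$, then
$|Ax\cdot\overline{Ay}|^2\le\rho|Ay|^2\le\rho^2(1-\frac12y_3^2)$. In both
cases there is an angular coordinate $\varphi$ for $y\in\omega^\perp$ such
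that
\[
|Ax\cdot\overline{Ay}|^2\le\rho^2\big(1-\tfrac14(1-\omega_3^2)\sin^2\varphi\big).
\]
It follows that
$\int_{\omega^\perp}|Ax\cdot\overline{Ay}|^kdy
\lesssim\rho^k\big(k(1-\omega_3^2)\big)^{-1/2}$. Schur's test concludes the
proof.
\end{proof}

\begin{proposition}\label{key}
For $k,m\ge1$, $F\in\cP_k$, $G\in\cP_m$ and $0\le\theta\le\frac\pi2$,
\begin{equation}\label{keyeq}
|S_\theta(F,G)|_N\le C\min(k,m)^{1/4}\,|F|_k\,|G|_m .
\end{equation}
If $F$ or $G$ contains only harmonics of degree $l<L$, with $L$ a positive
integer, then the factor $\min(k,m)^{1/4}$ can be replaced by $L^{1/2}$.
\end{proposition}

\begin{proof}
By symmetry we may assume $k\le m$. Let $H=S_\theta(F,G)$. If $(\omega,e)$
is a uniformly distributed orthonormal pair, so is $(\omega^-,\omega^+)$.
Hence \eqref{comm} and the Cauchy-Schwarz inequality give, for $A=RA_\eta$,
\[
\int_{\Sp}|H(A\omega)|^2d\omega
\le\int_{\Sp}|G(A\omega)|^2\,\cR\big(|F\circ A|^2\big)(\omega)\,d\omega .
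\]
We apply Lemma \ref{trace} and integrate in $R$:
\[
J_H(\eta)\lesssim k^{1/2}\rho^k|F|_k^2
\int_{\Sp}\frac{\Psi(\omega)\,d\omega}{(1-\omega_3^2)^{1/2}},\qquad
\Psi(\omega)=\int_{SO(3)}|G(RA_\eta\omega)|^2dR .
\]
By Lemma \ref{harm}(ii) and \eqref{A}, $\Psi$ is a nonincreasing function of
$|\omega_3|$. The weight $(1-\omega_3^2)^{-1/2}$ is increasing in
$|\omega_3|$ and has mean $\frac\pi2$. Chebyshev's integral inequality
therefore bounds the integral over $\Sp$ by $\frac\pi2J_G(\eta)$. Now Lemma
\ref{harm}(iii) gives
\[
|H|_N^2\lesssim k^{1/2}\,\frac{c_N}{c_m}\,|F|_k^2|G|_m^2 .
\]
Since $N\le2m$, this proves \eqref{keyeq}.

For the second assertion we drop the condition $k\le m$ and assume, by
symmetry, that $F$ has degrees $l<L$. If $k\le L^2+1$, then \eqref{keyeq}
suffices. Otherwise choose $k'\in\{L^2,L^2+1\}$ with the parity of $k$. Then
$F\in\cP_{k'}$, and Lemma \ref{harm}(i) gives $|F|_{k'}\le\sqrt2|F|_k$ and
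$|H|_{k+m}\le|H|_{k'+m}$. Apply \eqref{keyeq} with $k'$ in place of $k$.
\end{proof}

Write $\|g\|_a=\|(1-\Delta_{\Sp})^{a/2}g\|_{L^2}$, and for $k\ge2$ put
\[
\gamma_k=k^{-(1+\tau_a)/2}\quad(a\ne\tfrac12),\qquad
\gamma_k=k^{-(1+\tau_a)/2}\sqrt{\log k}\quad(a=\tfrac12).
\]

\begin{proposition}\label{bil}
Let $a,p\ge0$. For $k,m\ge2$, $f\in E_k$ and $g\in E_m$,
\[
\|\bG(f,g)\|_a\le C_{a,p}\,N^s\gamma_k\,(m/N)^p\,\|f\|_a\|g\|_a .
\]
\end{proposition}

\begin{proof}
Let $|F|_{k,a}=|(1-\Delta_{\Sp})^{a/2}F|_k$ and $d_k=k^{5/4+s}\gamma_k$. By
\eqref{norm}, \eqref{bob} and Lemma \ref{mu}, it suffices to show that
\begin{equation}\label{prod}
|S_\theta(F,G)|_{N,a}\lesssim d_k|F|_{k,a}|G|_{m,a}.
\end{equation}
For $a=0$ we have $d_k=k^{1/4}$, and this follows from \eqref{keyeq}.

Let $a>0$. Then $\sum_{i\ge0}4^{-ai}\min(2^i,\sqrt k)\approx d_k^2$. Denote
by $F^i$ and $G^i$ the parts of $F$ and $G$ with $2^i\le l+1<2^{i+1}$. We
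have $S_\theta(F,G)=\sum_jH^j$, where
\[
H^j=\sum_{i\le j}S_\theta(F^i,G^j)+\sum_{i<j}S_\theta(F^j,G^i).
\]
Proposition \ref{key} applies to each term with the factor
$\min(2^{i/2},k^{1/4})$. The Cauchy-Schwarz inequality in $i$ then gives
\[
|H^j|_N\lesssim d_k\big(|F|_{k,a}|G^j|_m+|F^j|_k|G|_{m,a}\big).
\]
The function $H^j$ contains only degrees with $l+1<2^{j+2}$. Since $a>0$,
Young's inequality yields
\[
|S_\theta(F,G)|_{N,a}^2\lesssim\sum_i4^{ai}\Big(\sum_{j\ge i-1}|H^j|_N\Big)^2
\lesssim\sum_j4^{aj}|H^j|_N^2 ,
\]
and \eqref{prod} follows.
\end{proof}

\section{Estimates of the formal solutions}\label{S4}

\noindent{\bf The uniform estimate.}
Fix $0<\delta<1$ and put $\kappa_N=\delta\Lambda_N+(1-\delta)\lambda$. We
use two choices of weight and exponent:
\[
w_N=(N+\tfrac52)^{-\tau/2},\quad q=2,\quad\tau<\tau_a;
\qquad\text{or}\qquad w_N=\gamma_N,\quad q=1 .
\]
Let $Y$ be the Banach space of sequences of continuous functions
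$g_N:[0,\infty)\to E_N\cap\cN^\perp$, $N\ge2$, with finite norm
\[
\|g\|_Y=\big\|(w_NX_N(g))_N\big\|_{\ell^q},\qquad
X_N(g)=\sup_{t\ge0}e^{\kappa_Nt}\|g_N(t)\|_a .
\]

\begin{proposition}\label{unif}
If $\eps=\|(w_N\|g_N^0\|_a)_N\|_{\ell^q}$ is small enough, then the formal
solution satisfies $\|g\|_Y\le2\eps$. On such data the solution map is
Lipschitz with constant $2$.
\end{proposition}

\begin{proof}
For $k,m\ge2$ and $N=k+m$ we have
\[
\int_0^te^{-\Lambda_N(t-t')-(\kappa_k+\kappa_m)t'}dt'
\lesssim N^{-s}e^{-\kappa_Nt}.
\]
For $N\ge5$ this holds because $\kappa_k+\kappa_m\ge\kappa_N$ and
$\Lambda_N-\kappa_N\gtrsim N^s$. For $N=4$ the integral is at most
$e^{-\lambda t}/\lambda$. Define
\[
T(f,g)_N(t)=\int_0^te^{-(t-t')\cL}\sum_{k+m=N}\bG(f_k,g_m)(t')\,dt' .
\]
Choose $p$ so that $w_N(m/N)^p\lesssim w_m$ for $m\le N$. By \eqref{gap} and
Proposition \ref{bil},
\[
w_NX_N(T(f,g))\lesssim\sum_{k+m=N}\gamma_kX_k(f)\,w_mX_m(g).
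\]
For both choices of weight, $\sum\gamma_kX_k(f)\lesssim\|f\|_Y$; in the
first case this is because $\sum\gamma_k^2k^\tau<\infty$ for $\tau<\tau_a$.
Young's inequality gives $\|T(f,g)\|_Y\le C_*\|f\|_Y\|g\|_Y$. Also
$\|e^{-t\cL}g^0\|_Y\le\eps$.

If $8C_*\eps\le1$, the map $g\mapsto e^{-t\cL}g^0+T(g,g)$ is therefore a
contraction of ratio $\frac12$ on the ball of radius $2\eps$. Its fixed
point solves \eqref{ode}. Both assertions follow.
\end{proof}

Consider also the scalar system
\begin{equation}\label{scal}
\phi_N'+\Lambda_N\phi_N=\sum_{k+m=N}I_{k,m}\phi_k\phi_m,\qquad
\phi_N(0)\ge0,\qquad N\ge2 .
\end{equation}
In the unknowns $\sqrt{(N+1)!}\,\phi_N$ its coefficients are the
$\mu_{k,m}$. The same proof, with Lemma \ref{mu} in place of Proposition
\ref{bil}, gives
\begin{equation}\label{scalest}
\sum_N\frac{\sqrt{(N+1)!}}{N^{5/4+s}}\sup_{t\ge0}e^{\kappa_Nt}\phi_N(t)
\le2\sum_N\frac{\sqrt{(N+1)!}}{N^{5/4+s}}\phi_N(0)
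\end{equation}
whenever the right side is small.

\smallskip\noindent{\bf A pointwise upper bound.}
Let $g^0\in\mathscr S'\cap\cN^\perp$, and assume that
$\sqrt{(N+1)!}\,\phi_N(0)$ grows at most polynomially. Put
\[
u_N=\cB g_N,\qquad u=\sum_{N\ge2}u_N,\qquad
\Phi(t,r)=\sum_{N\ge2}\phi_N(t)r^N ,
\]
and let $\tilde u$ and $\tilde\Phi$ be the same sums over $N\ge4$.

Both systems are invariant under multiplication of the $N$-th unknown by
$c^N$, and a small $c$ makes the data small. So $\|g_N(t)\|_{L^2}$ and
$\sqrt{(N+1)!}\,\phi_N(t)$ are at most $C^N$, uniformly in $t$. By
\eqref{sup}, the series and their time derivatives converge locally
uniformly on the whole space.

\begin{proposition}\label{comp}
Suppose that $|u_N(t,z)|\le\phi_N(t)|z|^N$ for $N=2,3$ and all $t\ge0$,
$z\in\mathbb C^3$, and that $|\tilde u(0,z)|\le\tilde\Phi(0,|z|)$ for all
$z$. Then $|u(t,z)|\le\Phi(t,|z|)$ for all $t\ge0$ and $z\in\mathbb C^3$.
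\end{proposition}

\begin{proof}
Let $A=cRA_\eta$ with $c\in\mathbb C$, $|c|=\rho^{-1/2}$. Then $|Ay|\le|y|$
for $y\in\R^3$. Every $z$ with $z\cdot z\ne0$ equals $A(|z|,0,0)$ for some
such $A$, and these $z$ are dense. It thus suffices to prove
$|\tilde w(t,y)|\le\tilde\Phi(t,|y|)$ for real $y$, where
$w=u\circ A$ and $\tilde w=\tilde u\circ A$.

For $y=r\omega$, put $y^-=r\sin\theta\,\omega^-$ and
$y^+=r\cos\theta\,\omega^+$. By \eqref{comm}, \eqref{bob} and \eqref{ode},
\[
\partial_t\tilde w(y)=\iint\big(\tilde w(y^+)+\tilde w(y^-)-\tilde w(y)
+w(y^-)w(y^+)\big)\,de\,d\nu .
\]
The radial functions $\tilde\Phi$ and $\Phi$ satisfy the same equation.

Fix $T,r_0,K>0$, and let $\epsilon(t)=\epsilon_0e^{Kt}$ with
$0<\epsilon_0\le e^{-KT}$. We claim that, for $K$ large,
\[
|\tilde w|<\tilde\Phi+\epsilon(t)r^2\qquad\text{for }0\le t\le T,\ 0<r\le r_0 .
\]
This holds at $t=0$, and it holds for small $r$ since $\tilde w=O(r^4)$. If
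it fails, there is a first time $t>0$ at which equality occurs at some
$y\ne0$. At that time $|w|\le\Phi+\epsilon(t)r^2$ for $r\le r_0$. Multiply
the equation at $(t,y)$ by $\overline{\tilde w}/|\tilde w|$ and take real
parts. Since $|y^+|^2+|y^-|^2=r^2$ and $\Phi(t,r\sin\theta)=O(\theta^2)$, we
obtain
\[
\partial_t|\tilde w|\le\partial_t\tilde\Phi+C\epsilon(t)r^2,
\]
with $C$ independent of $K$ and $\epsilon_0$. At a first contact, however,
$\partial_t|\tilde w|\ge\partial_t\tilde\Phi+K\epsilon(t)r^2$. So the claim
holds for $K>C$. It remains to let $\epsilon_0\to0$.
\end{proof}

\smallskip\noindent{\bf Lower bounds.}
Now let $g^0=\sum_{n\ge2}g^0_{2n}$ be real. The odd components of the formal
solution vanish. Put $U_n=2^nn!\,\cB g_{2n}|_{\Sp}$ for $n\ge2$, and
$U_0=1$, $U_1=0$. Then \eqref{ode} reads
\begin{equation}\label{U}
\partial_tU_n=\int\Big(\sum_{k=0}^n\binom nk\sin^{2k}\theta\cos^{2n-2k}\theta\,
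S_\theta(U_k,U_{n-k})-U_n\Big)d\nu .
\end{equation}
For the rest of this section we assume that
\begin{equation}\label{H}
\epsilon_n:=\min_{2\le j\le n}\,\min_{\Sp}U_j(0,\cdot)>0,\qquad
\log\epsilon_n=o(n^s).
\end{equation}
If $U_k\ge0$ for $k<n$, then $\partial_tU_n\ge-\Lambda_{2n}U_n$ at every
minimum point of $U_n(t,\cdot)$. By induction on $n\ge2$,
\begin{equation}\label{min}
t\mapsto e^{\Lambda_{2n}t}\min_{\Sp}U_n(t,\cdot)\quad
\text{is positive and nondecreasing.}
\end{equation}
The growth of the high components is driven by the lower semicontinuous
function
\[
\cI(t,\omega)=\sum_{k\ge2}k^{-1-s}\,\cR U_k(t,\omega)\in(0,\infty].
\]

Let $h_{j,k}=\binom jk\int\sin^{2k}\theta\cos^{2j-2k}\theta\,d\nu$ for
$k\ge1$. The substitution $x=j\theta^2$ and Fatou's lemma give
$\liminf_jj^{-s}h_{j,k}\gtrsim\Gamma(k-s)/k!$. We can thus fix $c_1,C_1>0$,
depending only on $\beta$, such that
\begin{equation}\label{h}
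\liminf_{j\to\infty}j^{-s}h_{j,k}>2c_1k^{-1-s},\qquad
\int(1-\cos^{2j}\theta)\,d\nu\le C_1j^s .
\end{equation}

\begin{lemma}\label{growth}
Let $t_0\ge0$, $p\in\Sp$, $0<r<\frac12$ and $M>0$. Put
\[
\chi(t,\omega)=\omega\cdot p-1+r-(t-t_0),\qquad
D=\{(t,\omega):t\ge t_0,\ \chi\ge0\}.
\]
If $\cI>M$ on $D$, then for all large $n$
\[
U_n\ge\epsilon_n\,\chi\,\exp\big(n^s[c_1M(t-t_0)-C_1t]\big)\quad\text{on }D .
\]
\end{lemma}

\begin{proof}
Since $D$ is compact, there is $K$ such that
$\sum_{k=2}^Kk^{-1-s}\cR U_k>M$ on $D$. Fix a large $n$ and set
\[
E(t)=\epsilon_n\exp\big(n^s[c_1M(t-t_0)-C_1t]\big),\qquad
\chi_j=\chi-1+\frac jn .
\]
We claim that $U_j>E\chi_j$ on $[t_0,\infty)\times\Sp$ for $2\le j\le n$.
The case $j=n$ gives the lemma. At $t=t_0$ the claim follows from
\eqref{min}, because $\chi_j<1$ and $\Lambda_{2j}\le C_1n^s$.

Suppose that equality occurs for the first time at $(t,\omega)$, for some
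$j$. Since $U_j>0$, we have $\chi_j(t,\omega)>0$. Hence $(t,\omega)\in D$
and $j>n/2$. In the equation \eqref{U} for $U_j$, discard the terms with
$k>K$, which are nonnegative. In the other terms use
$U_{j-k}\ge E\chi_{j-k}$ and $U_k\ge0$.

Each $U_k$ is even on $\Sp$. The change $e\to-e$ then shows that
$S_\theta(U_k,\chi_j)$ is an even smooth function of $\theta$. So, at
$(t,\omega)$ and for $2\le k\le K$,
\[
S_\theta(1,\chi_j)=\chi_j+O(\theta^2),\qquad
S_\theta(U_k,\chi_{j-k})=\chi_j\,\cR U_k+O(\theta^2+n^{-1}),
\]
with constants independent of $n$, $j$ and $(t,\omega)\in D$. By
\eqref{beta} and the inequality $\cos^2\theta\le e^{-\theta^2}$, these
errors contribute $O(n^{s-1})$ after integration. For large $n$, \eqref{h}
gives $h_{j,k}\ge c_1n^sk^{-1-s}$ for $k\le K$. Therefore
\[
\partial_tU_j\ge E\big((c_1M-C_1)n^s\chi_j-O(n^{s-1})\big)
>E\big((c_1M-C_1)n^s\chi_j-1\big)=\partial_t(E\chi_j)
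\]
at $(t,\omega)$, since $s<1$. This is impossible at a first contact.
\end{proof}

\begin{proposition}\label{blow}
If $\cI(0,p)>2C_1/c_1$ for some $p\in\Sp$, then for every $t>0$
\[
n^{-s}\log\|g_{2n}(t)\|_{L^2}\to+\infty\qquad\text{as }n\to\infty .
\]
\end{proposition}

\begin{proof}
By lower semicontinuity, Lemma \ref{growth} applies with $t_0=0$,
$M=2C_1/c_1$ and some small $r$. Let $T=r/4$. For $0<t<T$ we get
$U_n\ge\frac r4\epsilon_ne^{C_1tn^s}$ on the cap
$\{\omega\cdot p>1-\frac r2\}$. By \eqref{H}, $\cI=\infty$ on
$(0,T)\times V$, where $V$ is the set of $\omega$ such that $\omega^\perp$
meets this cap. The set $V$ is open and contains the great circle
$p^\perp$.

Whenever $\cI=\infty$ on $(0,T)\times V'$ with $V'$ open, we have
$n^{-s}\log U_n(t,\cdot)\to+\infty$ locally uniformly on $V'$, for each
$t\in(0,T)$. To see this, apply Lemma \ref{growth} at any point of $V'$,
with a small $r'$ in place of $r$, with $t_0=t-r'/2$, and with $M$
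arbitrarily large.

We use this first with $V'=V$. Every great circle meets $p^\perp$, so it
contains an arc of $V$. Hence $\cI=\infty$ on $(0,T)\times\Sp$, and we may
take $V'=\Sp$. This gives $n^{-s}\log\min U_n(t,\cdot)\to+\infty$ for
$0<t<T$, and then for all $t>0$ by \eqref{min}. Finally
$\max U_n\lesssim n^{1/4}\|g_{2n}\|_{L^2}$ by \eqref{sup}.
\end{proof}

\section{The proof of the main theorems}\label{S5}

By \eqref{bob}, the component of $\bG(f,g)$ in $E_N$ is the finite sum
$\sum_{k=0}^N\bG(f_k,g_{N-k})$. It makes sense for all tempered
distributions $f$ and $g$.

\begin{definition}\label{weak}
A weak solution of \eqref{eq} on $[0,T)$ is a function
$g\in C([0,T);\mathscr S'(\R^3))$ such that, for every Hermite function
$\varphi$ and every $t<T$,
\[
\langle g(t)-g^0,\varphi\rangle
=\int_0^t\langle\bG(g,g)-\cL g,\varphi\rangle\,dt' .
\]
\end{definition}

No bound on $\bG(g,g)$ is required. Our uniqueness and nonexistence
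statements therefore also apply to solutions tested against all Schwartz
functions, as in \cite{LX}.

Let $g^0\in\cN^\perp$. Conservation of mass, momentum and energy keeps any
weak solution in $\cN^\perp$, so its components solve \eqref{ode}. Thus a
weak solution coincides with the formal solution, and is unique. Conversely,
the formal solution is a weak solution as soon as $\sup_t\|g_N(t)\|_{L^2}$
grows at most polynomially in $N$.

\smallskip\noindent{\bf Proof of Theorem \ref{T1}.}
Apply Proposition \ref{unif} with $q=2$. Since
\[
e^{(1-\delta)\lambda t}\|e^{\delta t\mathcal D}g(t)\|_{Q^{-\tau,a}}\le\|g\|_Y,
\]
we obtain \eqref{main}, for solutions and for differences. The series
$\sum g_N(t)$ converges in $Q^{-\tau,a}$ uniformly in $t$, so $g$ is
continuous. The remaining assertions follow from $\mathcal D\ge\lambda$ and
$\mathcal D\approx\cH^s$. Proposition \ref{bil} also gives
$\bG(g,g)\in C([0,\infty);Q^{-\tau-2s,a})$, so the equation holds in
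$\mathscr S'$. \qed

\smallskip\noindent{\bf Proof of Theorem \ref{T2}.}
Take the datum \eqref{ex} with $\eps$ small. By \eqref{exnorm}, its norm in
$Q^{-\tau,a}$ is $O(\eps)$ uniformly in $q_*$. By \eqref{exU} and
\eqref{exc}, it satisfies \eqref{H}. Let $p=(0,0,1)$. On $p^\perp$ we have
$\omega_1^2+\dots+\omega_d^2=1$, so
\[
\cI(0,p)\ge\eps\sum_{k\ge2}k^{-1-s}\alpha_k(q_*).
\]
As $q_*\uparrow1$ this tends to infinity, because $\sum1/(k\log k)$
diverges. Fix $q_*$ for which Proposition \ref{blow} applies. Then for no
$t>0$ are the $g_N(t)$ the components of a tempered distribution. \qed

\smallskip\noindent{\bf Proof of Theorem \ref{T3}.}
For $N\ge2$ and $r\ge0$, let
$\pi_N(r)=e^{-r^2/2}(r^2/2)^{N/2}/\Gamma(\frac N2+1)$. The function
$\log\pi_N$ is maximal at $\sqrt N$ and has second derivative $-1-N/r^2$.
With Stirling's formula this gives
\begin{equation}\label{pi}
\pi_N(r)\lesssim N^{-1/2}e^{-(r-\sqrt N)^2/2},\qquad
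\pi_N(r)\gtrsim N^{-1/2}\ \text{ if }|r-\sqrt N|\le1 .
\end{equation}
Let $\eps=\|g^0\|_Z$. In \eqref{scal} we choose
\[
\phi_N(0)=C_0\,\frac{\eps+Z_j(g^0)}{2^{N/2}\Gamma(\frac N2+1)}
\qquad\text{for }(j-1)^2<N\le j^2 .
\]
By \eqref{pi}, $\tilde\Phi(0,r)\gtrsim C_0(\eps+Z_j(g^0))e^{r^2/2}$ for
$j-1\le r\le j$, $j\ge2$. Also $\tilde\Phi(0,r)\gtrsim C_0\eps r^4$.
Cauchy's inequality gives $|u_N(0,z)|\lesssim\eps(|z|/2)^N$, and the
components $g_2,g_3$ decay like $e^{-\lambda t}$ by \eqref{gap}. So the
hypotheses of Proposition \ref{comp} hold for a large constant $C_0$.

By \eqref{dup}, the right side of \eqref{scalest} is $O(\eps)$. Take
$\delta=\frac12$. For small $\eps$ we obtain
\[
e^{-r^2/2}\Phi(t,r)\lesssim\eps\,e^{-\lambda t}
\sum_NN^{1+s}e^{-c'\min(t,1)N^s}\pi_N(r).
\]
We put $r=\sqrt n$, split the sum at $N=n/4$, and use \eqref{pi}:
\[
\Phi(t,\sqrt n)\lesssim\eps\,n^{1+s}e^{n/2-\lambda t-c\min(t,1)n^s}.
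\]
Proposition \ref{comp}, Cauchy's inequality and \eqref{sup} give
\[
\|g_n(t)\|_{L^2}\le\sqrt{(n+2)!}\;n^{-n/2}\,\Phi(t,\sqrt n).
\]
This proves \eqref{mainZ}, and hence existence and smoothing.

Assertion (i) follows from the identity
\[
e^{-|z|^2/2}\big|\sqrt{\mu(v)}\,e^{z\cdot v-z\cdot z/2}\big|
=(2\pi)^{-3/4}e^{-|v-2\operatorname{Re}z|^2/4}.
\]

For (ii), fix $q\ge2$ with $\tau+5/q<3+2s$, and put
$V(z)=e^{-|z|^2/2}|\cB g^\sharp(z)|$. A coordinate of a uniform point on the
unit sphere of $\R^D$ has $L^q$ norm at most $C_qD^{-1/2}$, and
$\dim(E_N\cap\cN^\perp)\approx N^2$. The variables $\cB(O_Ng_N)(z)$ are
independent and centered. The Marcinkiewicz-Zygmund and Minkowski
inequalities therefore give
\[
\big(\mathbb EV(z)^q\big)^{2/q}
\lesssim\sum_N\frac{\|g_N\|_{L^2}^2}{N^2}\,e^{-|z|^2}\frac{|z|^{2N}}{N!}
\lesssim\sum_N\frac{\|g_N\|_{L^2}^2}{N^{5/2}}\,e^{-(|z|-\sqrt N)^2},
\]
where the last step is \eqref{pi} for $\pi_{2N}(\sqrt2|z|)$. Let
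$\sigma_j^2$ be the supremum of the last sum over $j-2\le|z|\le j+1$. Then
$\sum_jj^{5-2\tau}\sigma_j^2\lesssim\|g\|^2_{Q^{-\tau}}$.

The submean inequality for $w\mapsto\cB g^\sharp(z+w)e^{-w\cdot\bar z}$
gives $V(z)^q\lesssim\int_{|w|\le1}V(z+w)^qdw$. The shell
$j-2\le|z|\le j+1$ has volume $O(j^5)$, so
$\mathbb EZ_j(g^\sharp)\lesssim j^{5/q}\sigma_j$. Hence
\[
\mathbb E\|g^\sharp\|_Z\lesssim
\Big(\sum_jj^{2\tau-7-4s+10/q}\Big)^{1/2}\|g\|_{Q^{-\tau}}
\lesssim\|g\|_{Q^{-\tau}} .
\]
The bound on the probability is Markov's inequality. \qed

\begin{remark}\label{opt}
If $g^0_3$ has angular degree $1$, then $g_3(t)=e^{-\lambda t}g_3^0$. So the
rate $\lambda$ is optimal. Theorem \ref{T1} applies to the datum \eqref{ex}
with $q_*=\frac12$ and $\eps$ small. For this datum, \eqref{min} gives
$\|g_{2n}(t)\|_{L^2}\ge e^{-\Lambda_{2n}t-o(n^s)}$. Hence \eqref{main} fails
for $\delta>1$, and $g(t)$ lies in no symmetric Gelfand-Shilov space of
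index smaller than $\frac1{2s}$.

At the critical index, Proposition \ref{unif} with $q=1$ shows that Theorem
\ref{T1} remains true if the norm of $Q^{-\tau_a,a}$ is replaced by
$\sum_N\gamma_N\|g_N\|_a$. For $a=0$ this is
$\sum_NN^{-1-s}\|g_N\|_{L^2}$.
\end{remark}

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{harm}.}
(i) The reproducing kernel of $(\cP_N,|\cdot|_N)$ on $\Sp$ is
$(N+1)(\omega\cdot\omega')^N$. The Funk-Hecke formula gives the stated
expansion, with
\[
\frac1{W_N(l)}=(N+1)\int_0^1x^NP_l(x)\,dx
=\frac{\Gamma(\frac{N+2}2)\,\Gamma(\frac{N+3}2)}
{\Gamma(\frac{N-l+2}2)\,\Gamma(\frac{N+l+3}2)} .
\]
The second equality is the classical formula for the moments of $P_l$. Since
$1-\frac12l(l+1)(1-x)\le P_l(x)\le1$, we have
\[
1-\frac{l(l+1)}{2(N+2)}\le\frac1{W_N(l)}\le1,\qquad
\frac{W_{N+2}(l)}{W_N(l)}=1-\frac{l(l+1)}{(N+2)(N+3)}\le1 .
\]

(ii) For $z,w\in\Sp$, Schur orthogonality and the addition theorem give
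\[
\int_{SO(3)}F(Rz)\overline{F(Rw)}\,dR
=\sum_l\|F_l\|_{L^2(\Sp)}^2P_l(z\cdot\bar w).
\]
By analytic continuation, this holds for all $z,w$ on the quadric. Take
$w=z$, and note that $|z|^2\ge1$ and that $P_l$ is nondecreasing on
$[1,\infty)$.

(iii) In the standard orthonormal basis of $\cY_l$, the map
$F\mapsto F\circ A_\eta$ is diagonal, with eigenvalues $e^{j\eta}$,
$|j|\le l$. Schur orthogonality gives
\[
J_F(\eta)=\sum_l\|F_l\|_{L^2(\Sp)}^2\frac{\sinh((2l+1)\eta)}{(2l+1)\sinh\eta}.
\]
Let $p=N+\frac52$. We integrate by parts and use Euler's formula
$\int_0^\infty\cosh(2yx)(\cosh x)^{-p}dx=2^{p-2}B(\frac p2+y,\frac p2-y)$,
valid for $|y|<\frac p2$:
\begin{align*}
\int_0^\infty\frac{\sinh((2l+1)\eta)}{2l+1}\,\frac{\sinh2\eta}{\rho^{p+1}}\,d\eta
&=\frac1{2p}\int_0^\infty\frac{\cosh((2l+1)\eta)}{\rho^{p}}\,d\eta\\
&=\frac{2^{p-4}}p\,B\Big(\frac{N+l+3}2,\frac{N-l+2}2\Big).
\end{align*}
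By (i), this equals $W_N(l)/c_N$, where $1/c_N$ is the value at $l=0$. With
$x=\sinh\eta$,
\[
\frac1{c_N}=\frac1{2p}\int_0^\infty(1+2x^2)^{-p}dx\approx N^{-3/2}.
\]
This completes the proof. \qed

\end{document}
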